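\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Approximating the Permanent of a Biased Gaussian Matrix:\\ A Short Proof by Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be an $n\times n$ matrix of independent standard complex Gaussians and let $J$ be the all-ones matrix. Koehler and Leung proved that, with high probability, $\per(\mu J+W)$ has no zeros with $|\mu|\ge n^{-1/3+\beta}$, and that in this range a Taylor polynomial of constant degree approximates its logarithm to any inverse polynomial accuracy. Their proof uses a quadratic change of measure, a cluster expansion, and a hypergraph expansion of the Taylor coefficients.

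We give a short proof that needs none of these. We divide the rows and the columns alternately by their means, and after each division we use subharmonicity to return to a Gaussian matrix of the same form. An ordinary second moment finishes the argument. With no extra work, the exponent $1/3$ improves to $1/2$. As a complement, we show that the largest zero has modulus of order $\sqrt{(\log n)/n}$.
\end{abstract}

\section{Introduction}

For an $n\times n$ matrix $A$, exact evaluation of
\[
\per(A)=\sum_{\sigma\in S_n}\prod_{i=1}^n A_{i\sigma(i)}
\]
is $\#P$-hard \cite{valiant}. Approximation is tractable when the entries are nonnegative \cite{jsv}. When they are independent centered complex Gaussians it is conjectured to be hard, and the case for quantum advantage in \emph{boson sampling} relies on this conjecture \cite{aa}. One way to probe the conjecture is to give the entries a common mean $\mu$ and ask how small $\mu$ can be while efficient approximation remains possible.

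Throughout, $W$ has i.i.d.\ entries with density $\pi^{-1}e^{-|w|^2}$ on $\C$, and $J$ is the all-ones matrix. We write
\[
P_n(z):=\frac1{n!}\per(J+zW),\qquad \log P_n(z)=\sum_{k\ge1}\lambda_kz^k\quad\text{near } z=0 .
\]
Since $\per(\mu J+W)=n!\,\mu^nP_n(1/\mu)$, a small mean corresponds to a large value of $|z|$.

\paragraph{Previous work.}
Barvinok's method \cite{barvinok} truncates the series for $\log P_n$, which converges on every zero-free disk about the origin. Eldar and Mehraban \cite{em} adapted the method to reach means of order $1/\mathrm{polyloglog}(n)$, and Ji, Jin, and Lu \cite{jjl} reached $1/\mathrm{polylog}(n)$ by a different route. Koehler and Leung \cite{kl} were the first to handle polynomially small means. For fixed $\beta\in(0,1/3)$, they showed that $P_n$ is zero-free out to a radius of order $n^{1/3-\beta}$, except with probability $O(n^{-6\beta})$. Their main theorem (Theorem~1 of \cite{kl}, stated in full as the degree--accuracy tradeoff in Section~5.2 there) says that, with probability $1-o(1)$, the truncation at a fixed degree $d\ge2$ has error at most $n^{-\gamma}$ on the whole disk $|z|\le n^{1/3-\beta}$ whenever
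\begin{equation}\label{eq:kl}
\gamma<\Bigl(\frac16+\beta\Bigr)(d+1)-\frac12 .
\end{equation}
We know of no other proof of this theorem.

\paragraph{Our results.}
We give a short, self-contained proof of the following stronger statements.

\begin{thm}[Zero-free disk]\label{thm:zeros}
Fix $\varepsilon\in(0,1/2)$. For all sufficiently large $n$ and all $1\le R\le n^{1/2-\varepsilon}$,
\[
\PP\bigl[P_n\text{ has a zero with }|z|\le R\bigr]\;\le\;\E\log|P_n(eR)|\;=\;O_\varepsilon(R^4/n^2).
\]
\end{thm}

\begin{thm}[Degree and accuracy]\label{thm:main}
Fix $\alpha\in(0,1/2)$, an integer $d\ge1$, and $\gamma<\alpha(d+1)-1/2$. With probability $1-o(1)$ as $n\to\infty$, the polynomial $P_n$ has no zeros with $|z|\le n^{1/2-\alpha}$, and the branch of $\log P_n$ vanishing at $0$ satisfies
\[
\sup_{|z|\le n^{1/2-\alpha}}\Bigl|\log P_n(z)-\sum_{k=1}^d\lambda_kz^k\Bigr|\le n^{-\gamma}.
\]
\end{thm}

\begin{cor}[Algorithm]\label{cor:alg}
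Fix $\alpha\in(0,1/2)$ and $\gamma>0$, and put $d=\lceil(\gamma+1/2)/\alpha\rceil$. There is a deterministic algorithm using $n^{O(d)}$ arithmetic operations which, with probability $1-o(1)$ over $W$, approximates a logarithm of $\per(\mu J+W)$ to within $n^{-\gamma}$ simultaneously for all $|\mu|\ge n^{-1/2+\alpha}$.
\end{cor}

The case $\alpha=1/6+\beta$ of Theorem~\ref{thm:main} is the main theorem of \cite{kl}, with the full range \eqref{eq:kl}. The case $\alpha=1/6$ of Corollary~\ref{cor:alg} is their algorithm, with the same degree $\lceil6\gamma+3\rceil$. At $R=n^{1/3-\beta}$, the failure probability in Theorem~\ref{thm:zeros} is $O(n^{-2/3-4\beta})$, which is smaller than their $O(n^{-6\beta})$. The paper \cite{kl} also has separate results on non-Gaussian entries and on the hardcore model, which we do not treat.

\subsection{Further related work}
Eldar and Mehraban \cite{em} introduced the idea of counting the zeros of $P_n$ through Jensen's formula and a second moment. Reweighted versions appear in \cite{kl} and, for spin glasses, in \cite{bhllr}. We keep this framework and change the way the expected logarithm is bounded.

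Alternating row and column normalization is Sinkhorn's algorithm \cite{sinkhorn}, which Linial, Samorodnitsky, and Wigderson \cite{lsw} applied to nonnegative permanents. McCullagh \cite{mccullagh} showed that $\per(J+X)/n!$ stays bounded when $X$ has zero row and column sums, under a spectral condition and moment bounds on the entries. This phenomenon guides our proof, although his moment bounds fail here because our entries are polynomially large. Han and Niles-Weed \cite{hnw} study the homogeneous parts of $\per(J+X)$ for such centered $X$, and also use their representation as Gaussian second moments when $X$ is positive semidefinite.

Following an iteration by conditioning a Gaussian matrix on its action on one vector at a time is Bolthausen's technique \cite{bolthausen}. The comparison in Lemma~\ref{lem:mono} is a standard consequence of subharmonicity. The row resampling in Lemma~\ref{lem:var} is standard for log-determinants; see \cite{hansong} for a recent use that also covers permanental polynomials.

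\section{Overview}

\subsection{Previous approaches}
By Jensen's formula, the task is to show that $\E\log|P_n(s)|$ is small. The direct bound $\frac12\log\E|P_n(s)|^2$ is about $s^2/2$. Koehler and Leung first multiply $P_n(z)$ by $\exp(-\lambda_1z-\lambda_2z^2)$, which leaves the zeros in place and lowers the bound to $O(s^6/n^2)$. This factor correlates the entries of $W$. The second moment then becomes a partition function over matchings, which they control by a cluster expansion and by checking that two orders of terms cancel. To obtain \eqref{eq:kl}, they bound each $\E|\lambda_k|^2$ by a separate expansion over hypergraphs.

\subsection{New approach}
\paragraph{Dividing out the means.}
The second moment is large only because the row and column means of $W$ fluctuate. If these means are removed, it stays close to $1$ for all $s=o(\sqrt n)$. Row means are easy to remove, since the permanent is linear in each row. Dividing row $i$ of $J+sW$ by its mean $1+\xi_i$ subtracts $\log|1+\xi_i|$ from $\log|\per|$. As long as $|\xi_i|<1$, this term averages to zero over the phase of $\xi_i$.

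\paragraph{Adding noise.}
Normalizing the rows disturbs the column means, so we must alternate. Tracking the exact law of the matrix through several rounds would be laborious. We avoid this because adding independent circular Gaussian noise can only \emph{increase} the expected logarithm. After each round we add enough noise to return to an explicit Gaussian family. A round triples $s$, and it shrinks the remaining means by a power of $n$, so a constant number of rounds suffices.

\subsection{Organization}
Section~\ref{sec:prelim} recalls standard facts. Section~\ref{sec:scaling} proves Theorem~\ref{thm:zeros}, and Section~\ref{sec:alg} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:alg}. Section~\ref{sec:sharp}, which is not needed for these results, finds the exact order of the zero-free radius.

\section{Preliminaries}\label{sec:prelim}
We write $\one$ for the all-ones vector, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\E_\theta$ for the average over $\theta\in[0,2\pi)$. We assume $n\ge2$. If $f$ is a nonzero polynomial in the entries of $W$, then $\log|f(W)|$ is square integrable,\footnote{After a unitary change of variables, $f$ is a constant times $\prod_j(w_1-\zeta_j)$, where the roots $\zeta_j$ are polynomially bounded in the other variables. Now integrate over $w_1$ first.} which justifies every exchange of averages below.

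\subsection{Complex analysis}
Jensen's formula states that a polynomial $h$ with $h(0)\ne0$ satisfies
\begin{equation}\label{eq:jensen}
\E_\theta\log|h(Re^{\ii\theta})|=\log|h(0)|+\sum_{\zeta:\,h(\zeta)=0}\log^+\frac R{|\zeta|},
\end{equation}
where $\log^+=\max(\log,0)$ and zeros are counted with multiplicity. Apply it to $P_n$ at radius $eR$. Each zero with $|\zeta|\le R$ contributes at least $1$. Since $P_n(0)=1$ and the law of $P_n(z)$ depends only on $|z|$, we get
\begin{equation}\label{eq:count}
\PP\bigl[P_n\text{ has a zero with }|z|\le R\bigr]\le\E\log|P_n(eR)|.
\end{equation}

\begin{lem}[Adding noise]\label{lem:mono}
Let $f$ be a polynomial on $\C^{n\times n}$ with $f(0)=1$, and let $K\in\C^{n\times n}$ satisfy $\|K\|\le1$. Then $\E\log|f(KW)|\le\E\log|f(W)|$. In particular, $\E\log|f(W)|\ge0$.
\end{lem}
\begin{proof}
Let $V=(I-KK^*)^{1/2}W'$, where $W'$ is an independent copy of $W$. For each $\theta$, the matrix $KW+e^{\ii\theta}V$ has the law of $W$. By \eqref{eq:jensen}, $\log|f(KW)|\le\E_\theta\log|f(KW+e^{\ii\theta}V)|$. Take expectations. The last claim is the case $K=0$.
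\end{proof}

\subsection{Wick's formula and the Efron--Stein inequality}
If $U_r$ and $V_r$ are complex linear combinations of the entries of $W$, Wick's formula \cite{janson} reads
\[
\E\prod_{r=1}^kU_r\overline{V_r}=\sum_{\pi\in S_k}\prod_{r=1}^k\E\,U_r\overline{V_{\pi(r)}}.
\]
If $Y$ is a square integrable function of independent variables $x_1,\dots,x_n$, the Efron--Stein inequality \cite{es,steele} reads $\Var Y\le\sum_i\E\Var\bigl(Y\mid(x_j)_{j\ne i}\bigr)$.

\subsection{Expanding the permanent}
Let $p(A):=\per(A)/n!$. A partial matching of size $k$ has $k!$ orderings and extends to $(n-k)!$ permutations. Hence
\begin{equation}\label{eq:expand}
p(J+X)=\sum_{k=0}^nq_k(X),\qquad q_k(X):=\frac{(n-k)!}{n!\,k!}\sum_{\mathbf i,\mathbf j}\prod_{r=1}^kX_{i_rj_r},
\end{equation}
where $\mathbf i$ and $\mathbf j$ each run over the $k$-tuples of distinct elements of $\{1,\dots,n\}$. Note that $q_0=1$ and $q_k(I)=1/k!$.

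\section{Scaling analysis of the permanent}\label{sec:scaling}

\paragraph{Setup.}
For $a\ge0$, let
\[
N_a:=I-(1-a)J/n .
\]
This symmetric matrix multiplies $\one$ by $a$ and fixes $\one^\perp$. Thus $N_1=I$, $N_aN_b=N_{ab}$, and $\|N_a\|=\max(1,a)$. For $s>0$ and $a,b\in[0,1]$, define
\[
F(s,a,b):=\E\log|p(J+sN_aWN_b)|.
\]
The parameter $a$ damps the column means of the noise, and $b$ damps its row means. We have $F\ge0$ by Lemma~\ref{lem:mono}, and $F(s,a,b)=F(s,b,a)$ by transposition. Our goal is to bound $F(s,1,1)=\E\log|P_n(s)|$.

\subsection{One round of scaling}

\begin{lem}\label{lem:step}
Let $0<s\le\sqrt n$, $a\in[0,1]$, $b\in(0,1]$, and $\rho\in(0,1/2]$. Put $c=\max(a,\rho b)$. Then
\[
F(s,a,b)\le F(3s,0,c)+n^3e^{-\rho^2n/(2s^2)}.
\]
\end{lem}

\begin{proof}
Let $X=sN_aWN_b$, and let $\xi=X\one/n=(sb/n)N_aW\one$ be its vector of row means. Since $N_b=N_0+b\one\one^T/n$,
\[
J+X=(\one+\xi)\one^T+sN_aWN_0 .
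\]
The Gaussians $\xi$ and $WN_0$ are independent, because $N_0\one=0$.

\smallskip\noindent
\textbf{Step 1: discard large row means.}
Each $\xi_i$ is a centered circular Gaussian of variance at most $s^2b^2/n$. So the event $\G=\{\max_i|\xi_i|\le\rho b\}$ fails with probability at most $ne^{-\rho^2n/s^2}$. We always have $\log|p(J+X)|\le n\log(1+\|X\|_F)\le n\|X\|_F$, and $\E\|X\|_F^2\le s^2n^2$. By Cauchy--Schwarz, the contribution of $\G^{\mathsf c}$ to $F(s,a,b)$ is at most
\begin{equation}\label{eq:bad}
sn^2\,\PP[\G^{\mathsf c}]^{1/2}\le n^3e^{-\rho^2n/(2s^2)}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: divide each row by its mean.}
On $\G$, put $D=\diag\bigl(1/(1+\xi_i)\bigr)$. By linearity in each row,
\begin{equation}\label{eq:split}
\log|p(J+X)|=\sum_{i=1}^n\log|1+\xi_i|+\log|p(J+sDN_aWN_0)|.
\end{equation}
The rotation $\xi\mapsto e^{\ii\theta}\xi$ preserves both $\G$ and the law of $\xi$, and $\E_\theta\log|1+e^{\ii\theta}\xi_i|=0$ when $|\xi_i|<1$. So the sum in \eqref{eq:split} integrates to zero over $\G$.

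\smallskip\noindent
\textbf{Step 3: add noise.}
On $\G$ we have $\|D-I\|\le2\rho b$, and therefore
\begin{equation}\label{eq:norm}
\|N_c^{-1}DN_a\|=\|N_{a/c}+N_{1/c}(D-I)N_a\|\le1+\frac{2\rho b}c\le3 .
\end{equation}
Condition on a value of $\xi$ in $\G$. This fixes the contraction $K=\frac13N_c^{-1}DN_a$ and leaves the law of $WN_0$ unchanged. The last term of \eqref{eq:split} equals $\log|f(KW)|$ for the polynomial $f(Y)=p(J+3sN_cYN_0)$. By Lemma~\ref{lem:mono}, its conditional expectation is at most $F(3s,c,0)=F(3s,0,c)$. So $\G$ contributes at most $\PP[\G]\,F(3s,0,c)\le F(3s,0,c)$. Adding \eqref{eq:bad} proves the lemma.
\end{proof}

\subsection{Second moment after scaling}

\begin{lem}\label{lem:second}
If $0<s\le\sqrt n/8$ and $0\le b\le n^{-1/4}$, then $F(s,0,b)\le900\,s^4/n^2$.
\end{lem}

\begin{proof}
For any $u,v\ge0$, the matrix $X=N_uWN_v$ has covariances $\E X_{ij}\overline{X_{i'j'}}=(N_u^2)_{ii'}(N_v^2)_{jj'}$. Use \eqref{eq:expand} to write $\E|q_k(X)|^2$ as a sum over $\mathbf i,\mathbf j,\mathbf i',\mathbf j'$, and apply Wick's formula. All $k!$ permutations $\pi$ contribute equally, as one sees by reordering $\mathbf i'$ and $\mathbf j'$. For the identity permutation, the sum splits into a sum over $\mathbf i,\mathbf i'$ times a sum over $\mathbf j,\mathbf j'$. This gives
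\begin{equation}\label{eq:product}
\E|q_k(N_uWN_v)|^2=k!\,q_k(N_u^2)\,q_k(N_v^2).
\end{equation}
The case $v=1$ shows that $q_k(N_u^2)\ge0$ for every $k$, so each of these numbers can be bounded by their generating function.

Let $0\le u\le n^{-1/4}$ and $0<t\le n/2$. Then $J+tN_u^2=\kappa J+tI$, where $\kappa=1-(1-u^2)t/n$ satisfies $0<1/\kappa\le1+2t/n$. Hence
\[
t^kq_k(N_u^2)\le p(\kappa J+tI)=\kappa^n\sum_{j=0}^n\frac{(t/\kappa)^j}{j!}\le e^{n(\kappa-1)+t/\kappa}\le e^{u^2t+2t^2/n}.
\]
For $1\le k\le n$, choose $t=\sqrt{kn}/2$. The last exponent is then at most $k$, so
\[
q_k(N_u^2)\le(e/t)^k\le\Bigl(\frac{30}{kn}\Bigr)^{k/2}.
\]
Also $q_1(N_0^2)=0$, since $N_0\one=0$. Homogeneous polynomials in $W$ of different degrees are orthogonal, by rotation invariance. So \eqref{eq:product}, together with $k!\le k^k$ and $30s^2/n\le1/2$, yields
\[
\E|p(J+sN_0WN_b)|^2\le1+\sum_{k\ge2}\Bigl(\frac{30s^2}n\Bigr)^k\le1+\frac{1800\,s^4}{n^2}.
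\]
By concavity of the logarithm, $F(s,0,b)\le\frac12\log(1+1800s^4/n^2)\le900s^4/n^2$.
\end{proof}

\subsection{Zero-free region}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
The first inequality is \eqref{eq:count}. Put $s=eR$, $\rho=n^{-\varepsilon/2}$, and $m=\lceil1/(2\varepsilon)\rceil$, so that $\rho^m\le n^{-1/4}$. Apply Lemma~\ref{lem:step} along the chain
\[
(s,1,1)\to(3s,0,1)\to(3^2s,0,\rho)\to(3^3s,0,\rho^2)\to\cdots\to(3^{m+1}s,0,\rho^m),
\]
and apply Lemma~\ref{lem:second} at its end. Every first coordinate is $O_\varepsilon(n^{1/2-\varepsilon})$. So for large $n$ the hypotheses of both lemmas hold, and each round costs at most $n^3\exp(-\Omega_\varepsilon(n^\varepsilon))\le n^{-2}$. Since $R\ge1$,
\[
\E\log|P_n(eR)|=F(s,1,1)\le\frac{900\,(3^{m+1}s)^4+m+1}{n^2}=O_\varepsilon(R^4/n^2).\qedhere
\]
\end{proof}

\section{Approximation algorithm}\label{sec:alg}
A zero-free disk of radius $R$ gives $|\lambda_k|\le nR^{-k}$ by factoring $P_n$, and this already yields a polynomial time algorithm. For the full range of $\gamma$ in Theorem~\ref{thm:main}, we must replace the factor $n$ by roughly $\sqrt n$. The following bound does so.

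\begin{lem}\label{lem:var}
There is an absolute constant $C_0$ such that $\Var\log|P_n(z)|\le C_0n$ for all $z\in\C$.
\end{lem}

\begin{proof}
Given all rows of $W$ but one, $P_n(z)$ is an affine function of the remaining row. Its conditional law is therefore that of $x+\sigma g$, where $x\in\C$, $\sigma\ge0$, and $g$ is a standard complex Gaussian. By the Efron--Stein inequality and rescaling, it suffices to bound $\Var\log|x+g|$ uniformly in $x$.

Condition on $|g|$, and let $M$ and $uM$ be the larger and the smaller of $|x|$ and $|g|$. Then $\log|x+g|$ has the law of $\log M+\log|1+ue^{\ii\theta}|$ with $\theta$ uniform. By the power series of the logarithm, the second term has mean zero and variance $\sum_{k\ge1}u^{2k}/(2k^2)\le1$. The first term is a $1$-Lipschitz function of $\log|g|$. The law of total variance gives $\Var\log|x+g|\le1+\Var\log|g|=:C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
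Choose $\varepsilon\in(0,\alpha)$ so small that $\gamma<(\alpha-\varepsilon)(d+1)-1/2-\varepsilon$, and let $R=n^{1/2-\varepsilon}$. By \eqref{eq:jensen} and Theorem~\ref{thm:zeros}, we have $0\le\E\log|P_n(R)|\le\E\log|P_n(eR)|=o(1)$. With Lemma~\ref{lem:var}, this gives $\E\bigl|\log|P_n(z)|\bigr|=O(\sqrt n)$ for $|z|=R$. By Theorem~\ref{thm:zeros} and Markov's inequality, with probability $1-o(1)$ the polynomial $P_n$ has no zeros with $|z|\le R$ and
\[
\E_\theta\bigl|\log|P_n(Re^{\ii\theta})|\bigr|\le n^{1/2+\varepsilon}.
\]
On this event $\log P_n$ is holomorphic near the closed disk, and its real part is $\log|P_n|$. Reading off Fourier coefficients, for every $k\ge1$,
\[
|\lambda_k|R^k=2\,\bigl|\E_\theta\bigl[e^{-\ii k\theta}\log|P_n(Re^{\ii\theta})|\bigr]\bigr|\le2n^{1/2+\varepsilon}.
\]
For large $n$ and all $|z|\le n^{1/2-\alpha}$, it follows that
\[
\sum_{k>d}|\lambda_kz^k|\le2n^{1/2+\varepsilon}\sum_{k>d}n^{-(\alpha-\varepsilon)k}\le4n^{1/2+\varepsilon-(\alpha-\varepsilon)(d+1)}\le n^{-\gamma}.\qedhere
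\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Compute $q_k=q_k(W)$ for $k\le d$ from \eqref{eq:expand}, using $n^{O(d)}$ operations. The identity $P_n'=P_n\cdot(\log P_n)'$ gives $kq_k=\sum_{j=1}^kj\lambda_jq_{k-j}$, which determines $\lambda_1,\dots,\lambda_d$ in turn. Output
\[
\log n!+n\log\mu+\sum_{k=1}^d\lambda_k\mu^{-k}.
\]
The choice of $d$ ensures $\gamma<\alpha(d+1)-1/2$, so Theorem~\ref{thm:main} at $z=1/\mu$ bounds the error.
\end{proof}

\section{The exact order of the zero-free radius}\label{sec:sharp}
Koehler and Leung \cite[Section~9]{kl} showed that most zeros of $P_n$ have modulus of order $\sqrt n$, so the exponent $1/2$ in Theorem~\ref{thm:zeros} is optimal. A more careful use of the same lemmas also determines the logarithmic correction.

\begin{thm}\label{thm:sharp}
Let $R_0=\sqrt{n/\log n}$. With probability $1-o(1)$, the smallest modulus of a zero of $P_n$ lies between $R_0/3000$ and $4R_0$. In particular, the largest zero of $\mu\mapsto\per(\mu J+W)$ has modulus $\Theta\bigl(\sqrt{(\log n)/n}\bigr)$.
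\end{thm}

\begin{proof}
Throughout, $n$ is sufficiently large.

\smallskip\noindent
\textbf{Step 1: there are no smaller zeros.}
We reduce the factor $3$ in Lemma~\ref{lem:step} when $s\le R_0/10$, $a=0$, and $\rho=1/2$, so that $c=b/2$. Repeat its proof with $\G$ replaced by $\G'=\G\cap\{\|\xi\|_2\le2sb\}$. This event is still rotation invariant and determined by $\xi$. We have $\|\xi\|_2\le sb\|w\|_2/\sqrt n$ for the standard Gaussian vector $w=W\one/\sqrt n$, and $\E e^{\|w\|_2^2/2}=2^n$. So $\G'$ fails with probability at most $n^{-24}+2^ne^{-2n}$, and the left side of \eqref{eq:bad} becomes at most $n^{-9}$. Since $JN_0=0$,
\[
N_{b/2}^{-1}DN_0=N_0DN_0+\frac2b\cdot\frac Jn(D-I)N_0,
\]
and the two terms have orthogonal ranges. On $\G'$ we have $\|D\|\le(1-b/2)^{-1}\le e^b$ and $\|(J/n)(D-I)\|\le\|D\|\,\|\xi\|_2/\sqrt n$. The bound \eqref{eq:norm} therefore improves to $e^b(1+16s^2/n)^{1/2}\le e^{b+1/\log n}$, and we obtain
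\begin{equation}\label{eq:fine}
F(s,0,b)\le F\bigl(e^{b+1/\log n}s,\,0,\,b/2\bigr)+n^{-9}\qquad(0<s\le R_0/10,\ 0<b\le1).
\end{equation}
Start from $(s,1,1)$ with $s=R_0/1000$. Apply Lemma~\ref{lem:step} once with $\rho=1/2$, and then apply \eqref{eq:fine} $\lfloor\log n\rfloor$ times. The first coordinate never exceeds $3e^3s<R_0/10$, and the last ends below $n^{-1/4}$. Lemma~\ref{lem:second} now gives $F(s,1,1)=O(1/\log^2n)$. By \eqref{eq:count}, with probability $1-o(1)$ there is no zero with $|z|\le s/e$, and $s/e>R_0/3000$.

\smallskip\noindent
\textbf{Step 2: there is a zero of this size.}
Let $R=4R_0$ and $Y=\E_\theta\log|P_n(Re^{\ii\theta})|$. By \eqref{eq:jensen}, $Y=0$ unless $P_n$ has a zero with $|z|<R$. Apply Lemma~\ref{lem:mono} with $K=J/n$. The rows of $J+RKW$ are identical, so $p(J+RKW)=\prod_j(1+Rg_j/\sqrt n)$ with standard complex Gaussians $g_j$. Averaging over their phases gives
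\[
\E Y=\E\log|P_n(R)|\ge n\,\E\log^+\frac{R|g_1|}{\sqrt n}\ge n\,\PP\Bigl[|g_1|\ge\frac{2\sqrt n}R\Bigr]\log2=n^{3/4}\log2 .
\]
Lemma~\ref{lem:var} and convexity of the variance give $\Var Y\le C_0n$. By Chebyshev's inequality, $\PP[Y=0]=O(n^{-1/2})$.
\end{proof}

\end{document}
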